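\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\1{\mathbf 1}\def\d{\mathrm d}\def\e{\mathrm e}
\def\eps{\varepsilon}\def\th{\theta}\def\la{\lambda}
\def\mm{\mathfrak m}\def\CC{\mathcal C}\def\DD{\mathcal D}\def\KK{\mathcal K}

\begin{document}

\title[The log-correction for general speed functions]{The log-correction for the maximum of variable-speed branching Brownian motion: general speed functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

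\begin{abstract}
We consider variable speed branching Brownian motion (BBM) whose speed function depends on the time horizon $t$ and looks like the identity within distance $O(1/t)$ of $0$ and $1$. We show that the extremal process converges to that of standard BBM if and only if the slopes of the concave hull tend to one uniformly. We then give one formula for the centring, in terms of a single Brownian motion above an explicit barrier. It is exact up to $o(1)$ for all concave speed functions, for all speed functions below the identity, and whenever the slopes of the hull are $1+o(1/\ln t)$. In the remaining cases it is exact up to $o(\ln t)$. No regularity is needed, and the speed functions may touch or cross the identity. This extends the theorems of Alban, Bovier, Gros and Hartung \cite{ABGH}.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models and background}
Take a Galton--Watson tree that branches at rate one, with an offspring law $(p_k)_{k\ge1}$ of mean two and finite variance, and let $n(t)$ be its size at time $t$. A \emph{speed function} is a non-decreasing, right-continuous map $A\colon[0,1]\to[0,1]$ with $A(0)=0$ and $A(1)=1$. Given the tree, \emph{variable speed BBM} with horizon $t$ assigns centred Gaussian positions $\tilde x_j(t)$, $j\le n(t)$, to the particles. Two particles whose lines of descent separate at time $s$ have covariance $tA(s/t)$. We write $M_t=\max_j\tilde x_j(t)$.

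The identity gives standard BBM. With $m_t=m(t)\equiv\sqrt2t-\frac3{2\sqrt2}\ln t$, it satisfies \cite{Br,LS}
\begin{equation}\label{max}
\lim_{t\uparrow\infty}\P(M_t-m_t\le y)=\E\big[\exp(-C_\star Z\e^{-\sqrt2y})\big],\qquad y\in\R,
\end{equation}
where $C_\star>0$ and $Z$ is the limit of the derivative martingale. Moreover \cite{ABBS,ABK},
\begin{equation}\label{ext}
\sum_{j\le n(t)}\delta_{\tilde x_j(t)-m_t}\to\sum_{k,j}\delta_{\eta_k+\Delta^{(k)}_j}\quad\text{in law, jointly with the maximum.}
\end{equation}
Here $(\eta_k)$ is a Cox process with intensity $\sqrt2C_\star Z\e^{-\sqrt2y}\d y$, and the $\Delta^{(k)}$ are i.i.d.\ copies of the cluster process of BBM.

For other fixed speed functions, the second-order term of $M_t$ is different.
\begin{enumerate}
\item Strictly below the identity, with $A'(0)<1<A'(1)$, it is $-\frac1{2\sqrt2}\ln t$ \cite{BH15}.
\item For concave $A$ with two linear pieces, each piece contributes its own logarithm \cite{BH14}.
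\item For smooth, strictly concave $A$ it is of order $t^{1/3}$ \cite{FZ}. Maillard and Zeitouni \cite{MZ} determine the centring up to $O(1)$; see also \cite{Ma}, and \cite{Xie} for variances that decay to zero.
\end{enumerate}
To interpolate between these regimes, one lets $A=A_t$ depend on the horizon \cite{KS,BH20}. The work closest to ours is that of Alban, Bovier, Gros and Hartung \cite[Theorems 1.3 and 1.4]{ABGH}, who prove \eqref{max} and \eqref{ext} in two cases.

In their \emph{Case A}, $A_t$ is concave with a fixed number of linear pieces, of lengths $l_k$ and slopes $\sigma_k^2$. The differences $\sigma_k-\sigma_{k+1}$ are polynomially small, but polynomially larger than $(t\min(l_k,l_{k+1}))^{-1/2}$. The centring is
\[
m^+(t)=\sqrt2t\sum_k\sigma_kl_k-\frac3{2\sqrt2}\Big(\sum_k\ln(l_kt)+2\sum_k\ln\big(\pi^{1/6}(\sigma_k-\sigma_{k+1})\big)\Big).
\]
In their \emph{Case B}, $A_t$ is nearly linear near $0$ and $1$, with slopes $1-t^{-\alpha_{\rm begin}}$ and $1+t^{-\alpha_{\rm end}}$ and exponents in $(0,1/2)$. In between it lies below the identity by polynomially more than $t^{-1/2}$. The centring is
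\[
m^-(t)=\sqrt2t-\frac{1+2(\alpha_{\rm begin}+\alpha_{\rm end})}{2\sqrt2}\ln t .
\]

We ask for which families $(A_t)$ these conclusions hold, and what the centring is in general. Our standing hypothesis, which holds in Cases A and B, only concerns bounded stretches of time at the two ends.

\begin{assumption}\label{as}
For every $r>0$, the ratios $A_t(x)/x$ and $(1-A_t(1-x))/x$ tend to $1$ as $t\uparrow\infty$, uniformly in $0<x\le r/t$.
\end{assumption}

\subsection{Results}
Set
\[
\eps^{\rm begin}_t=\sup_{0<x\le1}\frac{A_t(x)}x-1,\qquad
\eps^{\rm end}_t=1-\inf_{0<x\le1}\frac{1-A_t(1-x)}x,\qquad
\eps_t=\eps_t^{\rm begin}+\eps_t^{\rm end}.
\]
These numbers are non-negative, and $\eps_t$ is the difference between the largest and the smallest slope of the concave hull of $A_t$.

\begin{theorem}\label{thm1}
Let Assumption \ref{as} hold.
\begin{enumerate}
\item There is a centring $m_t$ satisfying \eqref{max} if and only if $\eps_t^{\rm begin}\to0$.
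\item There is a centring $m_t$ satisfying \eqref{ext} if and only if $\eps_t\to0$.
\end{enumerate}
\end{theorem}

To describe the centring, we use the variance $\th\in[0,t]$ as a clock. Let
\[
S(\th)=t\inf\{x:A_t(x)\ge\th/t\},
\]
and let $\hat S$ be the greatest convex minorant of $S$. Define the \emph{tilt} and the \emph{barrier} by
\[
\la(\th)=\sqrt{2\hat S'(\th)},\qquad b(\th)=\frac{\hat S(\th)-S(\th)}{\la(\th)}\le0 ,
\]
where $\la$ is right-continuous and $\la(t)=\la(t-)$. For a standard Brownian motion $R$ started from $R_\th=1$, put
\begin{equation}\label{defG}
\mathcal G_t(\th)=\E\Big[\exp\Big(-R_t-\int_{(\th,t)}R\,\d\la\Big);\ R\ge b\text{ on }[\th,t]\Big],
\end{equation}
and
\begin{equation}\label{defm}
\mm(t)=\int_0^t\la(\th)\,\d\th+\frac1{\la(0)}\ln\Big(\sqrt{\tfrac\pi2}\,\mathcal G_t(0)\Big)+\int_{(0,t)}\ln\mathcal G_t(\th)\,\d\Big(\frac1\la\Big)(\th).
\end{equation}
The first term equals $\sqrt2t\int_0^1\sqrt{\operatorname{conc}(A_t)'}$. The next theorem is our main result.

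\begin{theorem}\label{thm2}
Let Assumption \ref{as} hold and $\eps_t\to0$. Then \eqref{max} and \eqref{ext} hold with $m_t=\mm(t)$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item the functions $A_t$ are concave;
\item $A_t(x)\le x$ for all $x$;
\item $\eps_t\ln t\to0$.
\end{enumerate}
In general they hold with a centring satisfying $|m_t-\mm(t)|\le C\eps_t\ln t+o(1)$, where $C$ depends only on the offspring law.
\end{theorem}

Parts (a) and (b) contain Cases A and B. By Theorem \ref{thm1}, the condition $\eps_t\to0$ in (a) cannot be weakened; in (b) one has $\eps_t=0$. Part (c) allows $A_t$ to cross the identity in an arbitrary way. In the following three situations $\mm(t)$ takes a simpler form.

\begin{corollary}\label{cor}
In each case below, \eqref{max} and \eqref{ext} hold with the stated centring.
\begin{enumerate}
\item Let $A_t(x)\le x$ and let Assumption \ref{as} hold. Let $\Pi_t$ be the probability that a Brownian bridge of length $t$ from $1$ to $1$ stays above $\th\mapsto(\th-S(\th))/\sqrt2$. Then
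\[
m_t=\sqrt2t-\tfrac1{2\sqrt2}\ln t+\tfrac1{\sqrt2}\ln(\Pi_t/2).
\]
\item Let $A_t(x)=x+t^{-1/2}f(x)$, where $f\in C^2[0,1]$ and $f(0)=f(1)=0$. With $\mathfrak e$ a normalised Brownian excursion,
\[
m_t=m(t)+\tfrac1{\sqrt2}\ln\E\exp\Big(\tfrac1{\sqrt2}\int_0^1f''\mathfrak e-\tfrac14\int_0^1f'^2\Big).
\]
\item Let $A_t(x)=x+\eta_tf(x)$, where $f\in C^3[0,1]$, $f(0)=f(1)=0$, $f''<0$, $\eta_t\to0$ and $\eta_t\sqrt t\to\infty$. With $\sigma_t^2=A_t'$ and $-\alpha_1$ the largest zero of the Airy function,
\[
m_t=\sqrt2t\int_0^1\sigma_t-\frac{\alpha_1t^{1/3}}{\sqrt2}\int_0^1\sigma_t^{1/3}|\sigma_t'|^{2/3}-\frac{\sigma_t(1)}{\sqrt2}\ln\frac t{\eta_t}+\frac{\ln(\pi f''(0)f''(1))}{2\sqrt2}.
\]
\end{enumerate}
\end{corollary}

Part (ii) is the critical window, excluded from Cases A and B. Part (iii) treats strictly concave speed functions, which are left aside in \cite{ABGH}, and joins Bramson's correction to the expansion of \cite{MZ}.

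Since a centring is unique up to $o(1)$, we have $\mm=m^\pm+o(1)$ in Cases A and B. In Case B this says that $\Pi_t\sim2t^{-\alpha_{\rm begin}-\alpha_{\rm end}}$. In Case A, the contribution of a change of speed is visible in \eqref{defG} as the factor
$\sqrt{2/\pi}\int_0^\infty w^2\e^{-\sqrt2(\sigma_k-\sigma_{k+1})w}\d w=\pi^{-1/2}(\sigma_k-\sigma_{k+1})^{-3}$.

Two points remain open. If $A_t$ is not concave and $\eps_t\ln t\not\to0$, we obtain the centring only up to $O(\eps_t\ln t)=o(\ln t)$. Also, we do not show that Assumption \ref{as} is itself necessary.

\subsection{Outline of the paper}
Section \ref{sec:not} fixes notation and Section \ref{sec:pre} collects comparison tools. Section \ref{sec:loc} localises the Brownian path in \eqref{defG} on intervals adapted to $\d\la$. The theorems are proved in Section \ref{sec:proofs} and the corollary in the appendix.

Several ideas come from earlier work. Comparing solutions of the F-KPP equation by steepness goes back to \cite{KPP,Br}. The time-dependent tilt, which produces the weight in \eqref{defG}, is used in \cite{MZ,Ma}. Centrings expressed through barrier probabilities appear, for random environments, in \cite{MM,Kr}. Stochastic domination of area-tilted paths is used as in \cite{CIW}.

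\section{Notation}\label{sec:not}

Let $V(s)=tA_t(s/t)$. Along a line of descent, the position at time $s$ is $X_s=B(V(s))$, with $B$ a standard Brownian motion. For $\phi\colon\R\to[0,1]$ we set
\[
P_{s,s'}\phi(x)=1-\E\Big[\prod_j\big(1-\phi(\tilde x_j(s'))\big)\Big],
\]
where the product runs over the descendants of one particle located at $x$ at time $s$. We write $P_r$ for the same operator for standard BBM run for time $r$. Let $\chi=\1_{(0,\infty)}$ and $\phi_\beta(x)=\min(1,\e^{\beta x})$, so that $P_{0,t}\chi(x)=\P(M_t>-x)$. Let $\DD$ be the class of non-decreasing $\phi\not\equiv0$ that vanish near $-\infty$. The centred Gaussian density of variance $T$ is $\varphi_T$. Constants $c,C>0$ may change from line to line.

The remaining notation is used when $\eps_t\to0$ and $t$ is large. Then $1\le\la(0)\le\sqrt2\le\la(t)\le2$. We write $\la[J]$ for the $\d\la$-mass of a set $J$; the total mass $\|\d\la\|$ is at most $C\eps_t$. The function $S$ is left-continuous, so the \emph{contact set} $\CC=\{S=\hat S\}$ is closed. It contains $0$, $t$ and the support of $\d\la$, and $b=0$ on $\CC$. The barrier is left-continuous and upper semicontinuous, and $|b(\th)|\le C(t-\th)$. By Assumption \ref{as}, $b\to0$ uniformly on $[0,r]\cup[t-r,t]$ for each $r$. If $A_t$ is concave, then $b\equiv0$.

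For $\kappa\in(0,1]$ let $\nu=\d\la+\kappa\delta_t$. Let $H$ be continuous and piecewise affine. Under $\P^H_{\th,y}$, let $R$ be a Brownian motion with drift $H'$ started from $R_\th=y$. Define
\[
G_H(\th,y)=\E^H_{\th,y}\Big[\e^{-\kappa R_t-\int_{(\th,t)}R\,\d\la};\ R\ge b\text{ on }[\th,t]\Big],
\]
and let $\Q^H_{\th,y}$ be the probability measure obtained by normalising this weight. We drop $H$ when $H=0$, and we put $\Lambda(\th)=\ln G(\th,1)$. For $\kappa=1$ we have $\Lambda=\ln\mathcal G_t$.

\section{Preliminaries}\label{sec:pre}

The operators $P_{s,s'}$ satisfy $P_{s,s'}P_{s',s''}=P_{s,s''}$, are monotone and commute with translations. It is immediate from the definition that
\begin{equation}\label{conc}
P_{s,s'}\big(1\wedge(\phi+\psi)\big)\le P_{s,s'}\phi+P_{s,s'}\psi,\qquad P_{s,s'}(\eta\phi)\ge\eta P_{s,s'}\phi\quad(0\le\eta\le1).
\end{equation}
Given the tree, the positions are Gaussian. Hence Assumption \ref{as} implies that $P_{0,r}\phi$ and $P_{t-r,t}\phi$ converge pointwise to $P_r\phi$, for fixed $r$ and monotone or continuous $\phi$.

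Let $F(u)=1-u-\sum_kp_k(1-u)^k=u(1-g(u))$. Then $0\le g(u)\le Cu^\alpha$ for all $\alpha\in(0,1]$. The function $u(s,\cdot)=P_{s,T}\phi$ solves the F-KPP equation in mild form, so
\begin{equation}\label{FK}
u(s,x)=\e^{T-s}\,\E\Big[\phi(X_T)\exp\Big(-\int_s^Tg(u(r,X_r))\,\d r\Big)\,\Big|\,X_s=x\Big].
\end{equation}

For non-decreasing $\phi,\psi$ we write $\phi\succ\psi$ (\emph{$\phi$ is steeper}) if there are no $x,x'\in\R$ and $y>0$ with $\phi(x)>\psi(x')$ and $\phi(x+y)<\psi(x'+y)$. Note that $\chi\succ\psi$ for every $\psi$.

\begin{lemma}\label{steep}
If $\phi\succ\psi$, then $P_{s,s'}\phi\succ P_{s,s'}\psi$.
\end{lemma}

\begin{proof}
Suppose first that $V$ is a step function. Then $P_{s,s'}$ alternates Gaussian convolutions with the flow of $\dot u=F(u)$. A Gaussian convolution preserves the property of changing sign at most once, from $-$ to $+$. The flow preserves the sign of a difference. For general $V$, approximate by step functions and use that $\succ$ is closed under pointwise limits.
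\end{proof}

If $f$ is an increasing bijection from $\R$ to $(0,1)$, let $\bar f$ be its translate with $\bar f(0)=1/2$. For two such functions,
\begin{equation}\label{disp}
f_1\succ f_2\quad\Longrightarrow\quad\bar f_1\le\bar f_2\text{ on }(-\infty,0],\qquad\bar f_1\ge\bar f_2\text{ on }[0,\infty).
\end{equation}

Let $\omega(x)=1-\E\exp(-C_\star Z\e^{\sqrt2x})$. Up to translation, this is the only increasing travelling wave of speed $\sqrt2$, and $\omega(-y)\sim cy\e^{-\sqrt2y}$ as $y\uparrow\infty$. We use the following results of Bramson \cite[Theorem A and Proposition 8.3]{Br}, in the form given in \cite{ABK}.

\begin{proposition}\label{bramson}
Let $\phi\in\DD$ and $u_r(y)=P_r\phi(-\sqrt2r-y)$. The limit $C(\phi)=\lim_{r\uparrow\infty}\int_0^\infty u_r(y)y\e^{\sqrt2y}\d y$ exists in $(0,\infty)$. Uniformly in $x$,
\[
P_r\phi(x-m(r))\to\omega(x+c(\phi)),\qquad\text{where }\ \e^{\sqrt2c(\phi)}=C(\phi)/C(\chi).
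\]
For $r_0$ large and $r,x\ge8r_0$, the ratio of $u_r(x)$ to
\[
\e^{-\sqrt2x}\int_0^\infty u_{r_0}(y)\e^{\sqrt2y}\varphi_{r-r_0}(y-x)\Big(1-\e^{-2y(x+\frac3{2\sqrt2}\ln r)/(r-r_0)}\Big)\d y
\]
tends to one as $r_0\uparrow\infty$, uniformly in $r$ and $x$.
\end{proposition}

Take $x=\zeta r$ and let $r\uparrow\infty$. Up to a factor independent of $\phi$, the last expression is asymptotic to $\int_0^\infty u_{r_0}(y)\e^{\sqrt2y}\sinh(\zeta y)\,\d y$. Now let $\zeta\downarrow0$ and then $r_0\uparrow\infty$, both for $\phi$ and for $\chi(\cdot+a)$. We find that for each $a>c(\phi)$ there is $\zeta>0$ such that
\begin{equation}\label{far}
P_r\phi\big(-(\sqrt2+\zeta)r\big)<P_r\chi\big(a-(\sqrt2+\zeta)r\big)\quad\text{for all large }r.
\end{equation}

The next two lemmas hold for any non-decreasing, right-continuous $V$ with $V(0)=0$, and so also after a shift of time. Put $\psi_\gamma(s,x)=\exp(\gamma x-s-\gamma^2V(s)/2)$ for $\gamma>0$.

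\begin{lemma}\label{lemU}
Let $\gamma^2\rho<2$ and $V(s)\le\rho s+1$ on $[0,T]$. There are $\alpha,c,C>0$, not depending on $V$ or $T$, such that for all $\eta\in(0,1]$ the function $\Phi=P_{0,T}[\eta\wedge\psi_\gamma(T,\cdot)]$ satisfies
\[
\e^{\gamma x}\Big(1-C(1+\eta^{-1}\e^{-cT})\e^{\alpha\gamma x}\Big)\le\Phi(x)\le\e^{\gamma x}.
\]
In particular there are $x_0\in\R$ and $c_0\in(0,1)$ with $\Phi(x_0)\ge c_0$ whenever $\e^{-cT}\le\eta$.
\end{lemma}

\begin{proof}
By \eqref{FK}, $u(s,\cdot)=P_{s,T}[\eta\wedge\psi_\gamma(T,\cdot)]$ is at most $\psi_\gamma(s,\cdot)$. Let $\E'$ refer to the measure under which $B$ has drift $\gamma$, and write $Y_s=\psi_\gamma(s,X_s)$. Then \eqref{FK} gives
\[
\e^{-\gamma x}\Phi(x)=\E'\Big[\Big(1\wedge\frac\eta{Y_T}\Big)\e^{-\int_0^Tg(u(s,X_s))\d s}\Big]\ge1-\eta^{-\alpha}\E'[Y_T^\alpha]-C\int_0^T\E'[Y_s^\alpha]\,\d s .
\]
If $\alpha\le1$ and $(1+\alpha)\gamma^2\rho<2$, then $\E'[Y_s^\alpha]=\exp\big(\alpha\gamma x+\alpha((1+\alpha)\gamma^2V(s)/2-s)\big)\le C\e^{\alpha\gamma x-cs}$.
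\end{proof}

\begin{lemma}\label{lemF}
Let $\beta^2\rho>2$ and $V(T)-V(s)\ge\rho(T-s)-1$ on $[0,T]$. There are $a,c,T_0>0$, not depending on $V$ or $T$, such that for $T\ge T_0$,
\[
P_{0,T}\phi_\beta\le P_{0,T}\chi(\cdot+a)+\e^{-cT}.
\]
\end{lemma}

\begin{proof}
Fix $\gamma\in(\sqrt{2/\rho},\beta)$. Put $\Theta_s=V(T)-V(s)$, $x_*=-\gamma\Theta_0$ and $N=\Theta_0^{-1/2}\e^{T-\gamma^2\Theta_0/2}$. We start at $x_*$ and give $B$ drift $\gamma$. Then $X_T$ is centred, and the change of measure has density $\exp(-\gamma X_T-\gamma^2\Theta_0/2)$. Since $\e^{-\gamma x}\phi_\beta(x)$ is integrable, \eqref{FK} gives $P_{0,T}\phi_\beta(x_*)\le CN\le\e^{-cT}$.

Next, $u(s,x)=P_{s,T}\chi(x+a)\le\exp(T-s+\gamma^2\Theta_s/2+\gamma(x+a))$. Given $X_T\in(-a,1-a)$, the Gaussian variable $X_s+a$ has variance at most $\Theta_s$ and mean at most $1-(\gamma-a/\Theta_0)\Theta_s$. For small $\alpha$ and $T\ge T_0(a)$, the conditional mean of $u(s,X_s)^\alpha$ is therefore at most $C\e^{-c(T-s)}$. Jensen's inequality in \eqref{FK} yields $u(0,x_*)\ge c\e^{\gamma a}N$, with $c$ independent of $a$.

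Thus $u(0,x_*)>P_{0,T}\phi_\beta(x_*)$ for large $a$. By Lemma \ref{steep}, $u(0,\cdot)\ge P_{0,T}\phi_\beta$ on $[x_*,\infty)$. To the left of $x_*$ we have $P_{0,T}\phi_\beta\le\e^{-cT}$.
\end{proof}

We finish with two standard facts on Brownian paths.

\begin{lemma}\label{FKG}
\begin{enumerate}
\item Weight a Brownian motion or bridge with deterministic drift by $\e^{-\int R\,\d\mu}\1_{\{R\ge b\}}$, where $\mu$ is a finite signed measure and $b$ is any barrier, and normalise. The resulting law is positively associated and stochastically increasing in the prescribed end points. In particular, it increases when $b$ is raised or $\mu$ is decreased.
\item We have $\displaystyle-\frac12\int_\th^tH'^2\le\ln\frac{G_H(\th,y)}{G(\th,y)}-\Q_{\th,y}\Big[\int_\th^tH'\,\d R\Big]\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constraint $R\ge b$ is determined by countably many times. By approximation, we may assume that the weight involves finitely many times. The density is then totally positive of order two in every pair of variables, including the end points, and (i) is the FKG--Holley inequality \cite{KR}.

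By the Cameron--Martin formula, $G_{aH}/G=\Q_{\th,y}[\exp(a\int H'\d R-\frac{a^2}2\int H'^2)]$. Jensen's inequality gives the lower bound in (ii). The weight is log-concave, so $a\mapsto\ln G_{aH}$ is concave \cite{Pr}. Its tangent at $a=0$ gives the upper bound.
\end{proof}

\section{Localisation of paths}\label{sec:loc}

Throughout this section Assumption \ref{as} holds, $\eps_t\to0$, and $t$ is large.

\subsection{Dependence on the end points}

\begin{lemma}\label{harn}
Let $\int_0^tH'^2\le1$. The following hold with absolute constants.
\begin{enumerate}
\item $G_H(\th,y+y')\ge\e^{-y'\|\nu\|}G_H(\th,y)$ for $y'\ge0$.
\item $G(\th,y)/y$ is non-increasing in $y>0$.
\item $G_H(\th,y)\le CG_H(\th,1)$ for $y\le1$.
\item Let $k(\th,\cdot)$ be the density of $R_\th$ under $\e^{-\int_{(0,\th]}R\,\d\la}\1_{\{R\ge b\text{ on }[0,\th]\}}\P^H_{0,y}$. Then
\[
\int_{-\infty}^0k(\th,w)\,\d w\le C\big(1+\th\wedge(t-\th)\big)\int_0^1k(\th,w)\,\d w .
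\]
\item If $T=\th'-\th>0$, then $|\Lambda(\th)-\Lambda(\th')|\le C\ln(2+T)+C\sqrt T\,\la[(\th,\th')]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), translate the path upwards by $y'$.

For (ii), let $G^+(y)=\E_{\th,y}[\e^{-\kappa R_t};R\ge0]$. Then $G^+(y)/y$ is the mean of $\e^{-\kappa R_t}/R_t$ for a three-dimensional Bessel process started at $y$, so it decreases in $y$. Also $G^+(y)/G(\th,y)=\Q_{\th,y}[\e^{\int R\,\d\la}\1_{\{R\ge0\}}]$ increases in $y$, by Lemma \ref{FKG}.

For (iii) and (iv) we use that an increment $\Delta$ of $H$ over time $T$ satisfies $|\Delta|\le\sqrt T$, and that
\begin{equation}\label{gauss}
\varphi_T(x-\zeta)\le\e^{2\zeta/\sqrt T-\zeta^2/(2T)}\varphi_T(x)\le\e^2\varphi_T(x)\qquad(x\le2\sqrt T,\ \zeta\ge0).
\end{equation}
In (iii), we may assume by (i) that $b(\th)\le y<0$. Let $\th+T$ be the next point of $\CC$. Then
\[
G_H(\th,y)=\int_0^\infty\varphi_T(\Delta-w+y)\,\Pi(y,w)\,W(w)\,\d w .
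\]
Here $\Pi$ is the probability that the bridge stays above $b$, which increases in both end points. The factor $W$ is the weight from time $\th+T$ on, and $W(w)\le\e^{\|\nu\|}W(w+1)$. Replace $(y,w)$ by $(1,w+1)$ and apply \eqref{gauss} with $x=\Delta-w$ and $\zeta=-y$.

In (iv), we may assume that $\th\notin\CC$. Let $\th-T$ be the previous point of $\CC$, and condition on $R_{\th-T}=w_0\ge0$. For $w<0\le w'\le1\wedge\sqrt T$, apply \eqref{gauss} with $x=w'-w_0-\Delta$ and $\zeta=w'-w$. Since $\Pi$ is monotone, integrating over $w\in[b(\th),0]$ gives
\[
\int_{-\infty}^0k(\th,w)\,\d w\le C\big(\sqrt T\wedge|b(\th)|\big)\,k(\th,w').
\]
Average over $w'$, and use $T\le\th$ and $|b(\th)|\le C(t-\th)$.

For (v), parts (ii) and (iii) give $G(\th',y)\le C(1+y_+)G(\th',1)$. The weight is at most one on $\{R\ge b\}$, so $G(\th,1)\le C(1+\sqrt T)G(\th',1)$. Conversely, the event that $R\ge0$ on $[\th,\th']$ and $R_{\th'}\in[1,2]$ has probability at least $c(1+T)^{-3/2}$. Given this event, $R$ has mean at most $2+C\sqrt T$ at each time. Jensen's inequality and (i) give the reverse bound.
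\end{proof}

Let $\KK(y,w)$ be $\varphi_t(y-w)$ times the mean of $\e^{-\int R\,\d\la}\1_{\{R\ge b\}}$ for a bridge of length $t$ from $y$ to $w$.

\begin{lemma}\label{ratio}
As $t\uparrow\infty$, we have $G(0,y)\sim y\kappa^{-2}\KK(1,1)$, locally uniformly in $y>0$ and $\kappa\in(0,1]$.
\end{lemma}

\begin{proof}
Let $\KK^+(y,w)=\varphi_t(y-w)-\varphi_t(y+w)$. Define $\KK^-$ like $\KK$, but with barrier $-\eta$ on $[0,r]$ and no barrier afterwards. For large $t$, this barrier lies below $b$. By Lemma \ref{FKG}, $\KK^+/\KK$ and $\KK/\KK^-$ increase in both arguments. Hence, for $y>y'>0$,
\[
\frac{\KK^-(y,w)}{\KK^-(y',w)}\le\frac{\KK(y,w)}{\KK(y',w)}\le\frac{\KK^+(y,w)}{\KK^+(y',w)}\to\frac y{y'}.
\]
The weight $\e^{-\int R\,\d\la}$ shifts a free bridge by a function of slope at most $\|\d\la\|\to0$. Its mean depends on $y$ only through a factor $\e^{O(y\|\d\la\|)}$. So the left-hand side converges to the ratio of the probabilities that Brownian motions from $y$ and from $y'$ stay above $-\eta$ up to time $r$. This ratio tends to $y/y'$ as $r\uparrow\infty$ and $\eta\downarrow0$.

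The same argument applies at the other end, so $\KK(y,w)\sim yw\KK(1,1)$. Translating by one and comparing with $\KK^+$ gives
\[
\KK(y,w)\le C\KK(y+1,w+1)\le C(w+1)\e^{(y+1)(w+1)/t}\KK(y+1,1).
\]
Dominated convergence now applies to $G(0,y)=\int_0^\infty\KK(y,w)\e^{-\kappa w}\d w$. Local uniformity follows from the monotonicity of $G(0,y)/y$ in $y$ and $\kappa$.
\end{proof}

In particular, for standard BBM $\KK(1,1)\sim\sqrt{2/\pi}\,t^{-3/2}$, and so $\mm(t)=m(t)+o(1)$.

\subsection{Localisation on blocks}\label{sec:blocks}
Fix a large number $z$, and set $\beta=\sqrt2+1/z$ and $\kappa=\beta-\la(t)$. We take $t$ so large that $\|\d\la\|\le1/z$ and $1/(2z)\le\kappa\le1/z$. Constants do not depend on $z$.

Let $\nu^*=\d\la+z^{-1}(\delta_0+\delta_t)$. For a closed interval $J$, let $2J$ and $3J$ be its concentric dilates. Starting from $[0,t]$, we bisect an interval $J$ whenever $\nu^*(3J)\sqrt{|J|}>1$. Since $\|\nu^*\|\le3/z$, bisected intervals are longer than $z^2/9$, and the procedure stops. We call the final intervals \emph{blocks}. A block $I$ is a \emph{boundary block} if $3I$ contains $0$ or $t$. Such a block has $|I|\le z^2$.

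We treat two settings at once:
\[
\begin{array}{llll}
\text{general:}&D(\th)=z^2+\th\wedge(t-\th),&\ell_I=\ln|I|,&\delta=z^{-1}\ln z+\eps_t\ln t;\\[2pt]
\text{concave }A_t:&D(\th)=z^2,&\ell_I=\ln z,&\delta=z^{-1}\ln z.
\end{array}
\]
In both, $D$ varies by at most a factor two on a block $I$, and $\ell_I\le\ln D$ there.

\begin{lemma}\label{blocks}
We have $\sum_I|I|^{-1/2}\le C/z$ and $\sum_I\ell_I|I|^{-1/2}\le C\delta$. The oscillation of $\Lambda$ on a block $I$ is at most $C\ell_I$.
\end{lemma}

\begin{proof}
Go through the bisected intervals in order of increasing length. Select an interval if its triple is disjoint from the triples of those already selected. The triple of any bisected $J$ meets the triple of a selected $J_i$ with $|J_i|\le|J|$. For given $i$ there are boundedly many such $J$ of each length. Summing over dyadic lengths gives
\[
\sum_If(|I|)\le C\sum_if(|J_i|)\qquad\text{for }f(x)=x^{-1/2}\text{ and }f(x)=x^{-1/2}\ln x .
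\]
Since $|J_i|^{-1/2}<\nu^*(3J_i)$, the first sum is at most $C/z$. In the second, at most two of the triples contain $0$ or $t$, and these contribute $O(z^{-1}\ln z)$. The others contribute at most $\|\d\la\|\ln t$. In the concave setting, the second assertion follows from the first.

Lemma \ref{harn}(v) bounds the oscillation by $C\ln|I|$. This suffices in the general setting and for boundary blocks. So let $b\equiv0$ and let $I$ be another block. Put $L=\sqrt{|I|}$, and let $\th_*$ be the right end of $3I$. For $\th\in I$, the weighted transition density from $(\th,1)$ to $(\th_*,w)$ is at most $CL^{-3}w\e^{-w^2/(8L^2)}$. For $w\le L$ it is at least $cL^{-3}w$, by Jensen's inequality and $\la[3I]\le1/L$. Since $G(\th_*,w)/w$ decreases, $G(\th,1)$ is within constant factors of $L^{-3}\int_0^LwG(\th_*,w)\,\d w$. This does not depend on $\th$.
\end{proof}

The next proposition shows that on each block the path lives on the diffusive scale of that block.

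\begin{proposition}[Position on a block]\label{mean}
If $y\ge1$, $\th\le\th'$ and $\th'\in I$, then
\[
0\le\Q_{\th,y}[R_{\th'}]\le C\big(y+\sqrt{|I|}\big).
\]
\end{proposition}

\begin{proof}
The path is non-negative at $\th$ and on $\CC$. Between consecutive such times it dominates a Brownian bridge. This gives the lower bound.

By Lemma \ref{FKG}, for any $0\le\nu'\le\nu$ the path is dominated by a three-dimensional Bessel process from $y$, weighted by $\e^{-\int R\,\d\nu'}$. Indeed, the Bessel law has density proportional to the increasing functional $R_t\1_{\{R\ge0\}}$. Let $J$ be the parent of $I$ and $L=\sqrt{|J|}$. If the left end of $3J$ is at most $\th$, then $\th'-\th\le3L^2$, and $\nu'=0$ gives the claim.

Otherwise $\nu(3J)\ge1/(2L)$, and we take $\nu'$ supported on $3J$ with mass $1/(2L)$. Let $w$ be the value of the Bessel process at the left end of $3J$. Writing the process as the norm of a Brownian motion in $\R^3$, we have $|R-w|\le L\xi$ on $3J$, where $\xi$ is independent of $w$ and has Gaussian tails. So the weighted mean of $R_{\th'}$ is at most
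\[
C\,\E[(w+L)\e^{-w/(2L)}]\big/\E[\e^{-w/(2L)}].
\]
The density of $w$ is $\frac wy\varphi_T(w-y)(1-\e^{-2wy/T})$ for some $T>0$. After division by $w^2$, it decreases on $[y,\infty)$. Hence the ratio is at most $C(y+L)$.
\end{proof}

Call $H$ \emph{admissible} if it is continuous and affine on each block $I$, with increment at most $C_1\ell_I$ in absolute value. Here $C_1$ is an absolute constant, fixed in Section \ref{sec:cent}. By Lemma \ref{blocks} and $|I|\ge z^2/18$, we then have $\int H'^2\le C/z$ and $\sup|H'|\le C\sum_I\ell_I/|I|\le Cz^{-2}\ln z$. Proposition \ref{mean} gives
\[
\Big|\Q_{\th,y}\Big[\int_\th^tH'\,\d R\Big]\Big|\le C\sum_I\frac{\ell_I}{|I|}\big(y+\sqrt{|I|}\big).
\]
So Lemma \ref{FKG}(ii) yields the key estimate
\begin{equation}\label{key}
\big|\ln G_H(\th,y)-\ln G(\th,y)\big|\le C\big(\delta+yz^{-2}\ln z\big),\qquad y\ge1 .
\end{equation}

\begin{proposition}[Entropic repulsion]\label{rep}
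Let $H$ be admissible, $y>0$ and $q(\th)=\Q^H_{0,y}[\e^{-(R_\th)_+/3}]$. In both settings,
\[
\sum_{n\in\mathbb Z\cap[0,t)}D(n)^{-3}q(n)+\int_0^tD(V(s))^{-3}\big(1\wedge\e^{3V(s)-s}\big)q(V(s))\,\d s\le Cz^{-4}.
\]
\end{proposition}

\begin{proof}
In the general setting we use $q\le1$. If $V(s)\le s/6$, the integrand is at most $z^{-6}\e^{-s/2}$. Otherwise $D(V(s))\ge z^2+(s\wedge(t-s))/6$, because $t-V(s)\ge(t-s)/2$. The claim follows.

In the concave setting $V'\ge1/2$, and the boundary blocks have total length $O(z^2)$. By Lemma \ref{blocks}, it suffices to prove $q\le C|I|^{-3/2}$ on every other block $I$.

A block that meets $2I$ is longer than $|I|/8$. Otherwise its parent $J$ would satisfy $3J\subset3I$ and would not have been bisected. So $H'$ has boundedly many jumps in $2I$, each of size $O(|I|^{-1/2})$. Given its values at the ends of $2I$, the path is a Brownian bridge weighted by $\exp(-\int R\,\d(\la+H'))\1_{\{R\ge0\}}$.

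By Lemma \ref{FKG}, it dominates a Brownian excursion on $2I$ weighted by $\e^{-\int R\,\d\mu}$, where $\mu=\d\la+|\d H'|$ has mass $O(|I|^{-1/2})$ there. This weight is at most one, and its mean is at least $c$ by Jensen's inequality. At times in $I$, the excursion has density at most $Cw^2|I|^{-3/2}$. This proves the bound on $q$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm1}(i)}
Let $f_t=P_{0,t}\chi$. A centring satisfying \eqref{max} exists if and only if $\bar f_t\to\bar\omega$.

Suppose that $\eps_t^{\rm begin}\to0$. Fix $r>0$ and $\gamma<\sqrt2$, and let $\Phi_t=P_{0,t}[1\wedge\psi_\gamma(t,\cdot)]$. By Lemma \ref{steep},
\begin{equation}\label{sand}
P_{0,r}\chi\succ f_t\succ\Phi_t .
\end{equation}
The left-hand side converges to $P_r\chi$, and $\overline{P_r\chi}\to\bar\omega$ as $r\uparrow\infty$.

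To find the limit of $\Phi_t$, fix $r'$ and apply Lemma \ref{lemU} on $[r',t]$, with some $\rho\in(1,2/\gamma^2)$. For large $t$ it shows that $P_{r',t}[1\wedge\psi_\gamma(t,\cdot)]$ lies between $\psi(1-C\psi^\alpha)_+$ and $1\wedge\psi$. Here $\psi=\psi_\gamma(r',\cdot)$, and $C$ does not depend on $r'$. Apply $P_{0,r'}$ and let $t\uparrow\infty$. For standard BBM, the sum of $\psi$ over the particles is the additive martingale. As $r'\uparrow\infty$, it converges to a positive limit $W_\gamma$, and its largest term tends to zero. Hence
\[
\Phi_t(x)\to\omega_\gamma(x)\equiv1-\E\exp(-W_\gamma\e^{\gamma x}).
\]
This is the increasing solution of $\frac12\omega_\gamma''-(\frac\gamma2+\frac1\gamma)\omega_\gamma'+F(\omega_\gamma)=0$; see \cite{Ky} for these facts. As $\gamma\uparrow\sqrt2$, every limit point of $\bar\omega_\gamma$ is a monotone wave of speed $\sqrt2$ with value $1/2$ at $0$. So it equals $\bar\omega$. Now \eqref{disp} and \eqref{sand} give $\bar f_t\to\bar\omega$.

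Conversely, suppose that $1+\eps_t^{\rm begin}>\rho>1$ along a sequence. Let $T$ maximise the upper semicontinuous function $V(s)-\rho s$. The maximum is positive, so $T\to\infty$ by Assumption \ref{as}. Also $V(T)-V(s)\ge\rho(T-s)$ for $s\le T$. Choose $\beta\in(\sqrt{2/\rho},\sqrt2)$ and $x$ with $P_{0,T}\chi(x)=1/2$. Since $\phi_\beta(\cdot-y)\ge\e^{-\beta y}\chi$ for $y\ge0$, Lemma \ref{lemF} and \eqref{conc} give
\[
P_{0,T}\chi(x+a-y)\ge\tfrac12\e^{-\beta y}-o(1).
\]
As $P_{0,T}\chi\succ f_t$, we get $\liminf\bar f_t(a-y)\ge\frac12\e^{-\beta y}$ for $y\ge a$. This is incompatible with the tail of $\omega$. \qed

\subsection{Proof of Theorem \ref{thm1}(ii)}
By the Laplace functional criterion quoted in \cite[Lemma 1.5]{ABGH}, and by approximating monotone functions by smooth ones, \eqref{ext} is equivalent to
\begin{equation}\label{lap}
P_{0,t}\phi(x-m_t)\to\omega(x+c(\phi))\qquad\text{for all }\phi\in\DD,\ x\in\R .
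\end{equation}

Suppose that $\eps_t\to0$, and take $m_t$ from part (i), so that \eqref{lap} holds for $\chi$. Fix $\phi\in\DD$. Below, $r$ is large and fixed, and $t$ is large depending on $r$.

Let $a<c(\phi)$ and $\eta>0$. By Proposition \ref{bramson} there is $x_1$ with
\[
P_{t-r,t}\phi(x_1)>P_{t-r,t}\chi(x_1+a)>1-\eta .
\]
By Lemma \ref{steep}, $P_{t-r,t}\phi\ge P_{t-r,t}\chi(\cdot+a)$ to the left of $x_1$. To the right of $x_1$ we have $P_{t-r,t}\phi\ge1-\eta$. So \eqref{conc} gives $P_{0,t}\phi\ge(1-\eta)P_{0,t}\chi(\cdot+a)$. This proves the lower bound in \eqref{lap}.

Now let $a>c(\phi)$. Take $\zeta$ from \eqref{far}, and put $\gamma=\sqrt2+\zeta$ and $\beta=\sqrt2+\zeta/4$. By \eqref{far} and Lemma \ref{steep}, $P_{t-r,t}\phi\le P_{t-r,t}\chi(\cdot+a)$ on $[-\gamma r,\infty)$. For $x<-\gamma r$, the first moment gives
\[
P_{t-r,t}\phi(x)\le C\e^{(1-\gamma^2/2)r+\gamma(x+\gamma r)}\le C\e^{(1-\gamma^2/2)r+\beta(x+\gamma r)}=C\e^{\beta(x+\sqrt2r)-\zeta^2r/4}.
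\]
Hence $P_{t-r,t}\phi\le P_{t-r,t}\chi(\cdot+a)+\phi_\beta(\cdot+\sqrt2r-cr)$. Since $\eps_t^{\rm end}\to0$, Lemma \ref{lemF} applies on $[0,t-r]$. Moreover $P_{t-r,t}\chi\ge\frac12\chi(\cdot+m(r)-C)$, so $P_{0,t-r}\chi\le2P_{0,t}\chi(\cdot-m(r)+C)$. Together with \eqref{conc}, these facts give
\[
P_{0,t}\phi\le P_{0,t}\chi(\cdot+a)+2P_{0,t}\chi(\cdot-cr/2)+o(1).
\]
Letting $t\uparrow\infty$, $r\uparrow\infty$ and $a\downarrow c(\phi)$ proves \eqref{lap}.

Conversely, assume \eqref{lap}. By part (i), $\eps_t^{\rm begin}\to0$. Suppose that $1-\eps_t^{\rm end}<\rho<1$ along a sequence, and let $s_0$ maximise $V(s)-\rho s$. Then $t-V(s_0)<\rho(t-s_0)$, so $t-s_0\to\infty$. Also $V(s_0+s)-V(s_0)\le\rho s$ for $s\ge0$.

Fix $\sqrt2<\beta<\gamma<\sqrt{2/\rho}$ and $\eta\in(0,1)$. Let $\Phi$, $x_0$, $c_0$ be given by Lemma \ref{lemU} on $[s_0,t]$. Write $f=P_{s_0,t}\chi$ and $f^\eta=P_{s_0,t}(\eta\chi)$. By Lemma \ref{steep}, $f\succ f^\eta\succ\Phi$. Choose $x_1$ with $f(x_1)=c_0/2$, and let $x_\eta=\gamma^{-1}\ln(\eta c_0/4)$. Then
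\[
f^\eta(x_1)\ge\eta c_0/2>\Phi(x_\eta).
\]
With $d=x_0-x_\eta>0$, it follows that $f^\eta(x_1+d)\ge\Phi(x_0)\ge c_0>f(x_1)$. Therefore $f^\eta(\cdot+d)\ge f$ to the left of $x_1$, and $f^\eta(\cdot+d)\ge c_0f$ everywhere. Applying $P_{0,s_0}$ and using \eqref{conc} and \eqref{lap}, we get $\omega(d+c(\eta\chi))\ge c_0\omega(0)$. Thus
\[
c(\eta\chi)\ge\gamma^{-1}\ln\eta-C ,
\]
with $C$ independent of $\eta$. On the other hand, $\eta\chi\le\phi_\beta(\cdot+\beta^{-1}\ln\eta)$. Lemma \ref{lemF} for standard BBM then gives $c(\eta\chi)\le\beta^{-1}\ln\eta+C$. The two bounds contradict each other as $\eta\downarrow0$. \qed

\medskip
We also need \eqref{lap} for the data $\phi_\beta$.

\begin{lemma}\label{gibbs}
Let $\eps_t\to0$ and $\beta>\sqrt2$. There are constants $c_\beta$ and $C_\beta$, not depending on $(A_t)$, such that $P_{0,t}\phi_\beta(x-m_t)\to\omega(x+c_\beta)$ uniformly in $x$. Moreover, $P_{0,t}\phi_\beta(x-m_t)\le C_\beta\e^x$ for all $x$ when $t$ is large.
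\end{lemma}

\begin{proof}
For $\sqrt2<\beta'<\beta$ and $k>0$ we have $\phi_\beta\le\phi_\beta\1_{(-k,\infty)}+\phi_{\beta'}(\cdot-ck)$. Apply \eqref{lap} to the first term and Lemma \ref{lemF} to the second, and let $k\uparrow\infty$. The constants $c(\phi_\beta\1_{(-k,\infty)})$ increase, and they are bounded by Lemma \ref{lemF}. We let $c_\beta$ be their limit.

Next, $\phi_\beta\succ\phi_1$. Hence $P_{0,t}\phi_\beta\succ\Phi$, with $\Phi$ as in Lemma \ref{lemU} for $\gamma=\eta=1$. Choose $x_1$ with $\omega(x_1+c_\beta)<c_0$. For large $t$ and all $y\ge0$, we get $P_{0,t}\phi_\beta(x_1-y-m_t)\le\Phi(x_0-y)\le\e^{x_0-y}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec:cent}
Let $m_t$ be the centring from Theorem \ref{thm1}, and keep the notation of Section \ref{sec:blocks}. We locate $m_t$ by estimating $u=P_{0,t}\phi_\beta$ at a point in its tail. Put
\[
v=\int_0^t\la(\th)\,\d\th,\qquad h=\frac{\Lambda(0)}{\la(0)}+\int_{(0,t)}\Lambda\,\d(1/\la).
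\]

\medskip\noindent\textbf{Step 1: two barriers.}
Let $a(\th)=K(\ln D(\th)+\delta)$, where $K$ is a large absolute constant, and let $\Psi^\pm=-\Lambda\pm a$. Define $H=H^\pm$ to be continuous and affine on blocks, with
\begin{equation}\label{defH}
\beta H(t)-\int_\th^t\la\,\d H=\Psi^\pm(\th)\qquad\text{at all end points $\th$ of blocks.}
\end{equation}
The oscillation of $a$ on a block is at most $K\ln2$, which is below $\ell_I$ for large $z$. By Lemma \ref{blocks}, $H$ is therefore admissible with a constant $C_1$ independent of $K$. For the same reason, \eqref{defH} holds at every $\th$ up to an error $O(\ln D(\th))$.

Along a line of descent, set $R_\th=H(\th)-\int_\th^t\la-B(\th)$. This process has drift $H'+\la$. By Girsanov's theorem and $\la^2/2=\hat S'$, its law on $[\th,\th']$ has density
\begin{equation}\label{girs}
\exp\Big(\la(\th')R_{\th'}-\la(\th)R_\th-\int_{(\th,\th']}R\,\d\la-\int_\th^{\th'}\la\,\d H-\hat S(\th')+\hat S(\th)\Big)
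\end{equation}
with respect to $\P^H$. Hence, with $\th=V(s)$,
\begin{align}
U^\pm(s,y)&\equiv\e^{t-s}\,\E\big[\e^{\beta B(t)};\ R\ge b\text{ on }[\th,t]\ \big|\ R_\th=y\big]\notag\\
&=\exp\Big(\hat S(\th)-s-\la(\th)y+\beta H(t)-\int_\th^t\la\,\d H\Big)G_H(\th,y).\label{U}
\end{align}
When $s=0$, normalising the weight in the first line gives $\Q^H_{0,y}$.

By \eqref{key}, we can fix $K$ so large that
\begin{equation}\label{Uplus}
\exp\Big(\beta H^+(t)-\int_\th^t\la\,\d H^+\Big)G_{H^+}(\th,1)\ge D(\th)^4 .
\end{equation}
By \eqref{key} and Lemma \ref{harn}(ii),(iii), we can also arrange that
\begin{equation}\label{Uminus}
U^-(s,y)\le CD(\th)^{-3}\big(1\wedge\e^{3\th-s}\big)\e^{-y_+/3}\qquad\text{for }y\ge\tilde b(\th)\equiv b(\th)\vee(-\th).
\end{equation}
Here we used that $\hat S(\th)-s+\la(\th)|\tilde b(\th)|$ is at most $0$, because $s\ge S(\th)$, and at most $3\th-s$, because $\hat S(\th)\le\th$.

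We now compute $H(0)$. The increment of $H$ over $I$ is that of $\Psi^\pm$ divided by the average of $\la$ on $I$. It differs from $\int_I\la^{-1}\d\Psi^\pm$, defined by integration by parts, by $O(\ell_I\la[I])=O(\ell_I|I|^{-1/2})$. Summing over blocks gives
\[
H^\pm(0)=\Psi^\pm(t)\Big(\frac1\beta-\frac1{\la(t)}\Big)+\frac{\Psi^\pm(0)}{\la(0)}+\int_{(0,t)}\Psi^\pm\,\d(1/\la)+O(\delta).
\]
The first term is $O(\delta)$, and so is $\int a\,\d(1/\la)$. Thus $H^\pm(0)=-h\pm a(0)/\la(0)+O(\delta)$.

Consequently, a particle started at $x=-v-h-\xi$ has $R_0=y^\pm$, where
\begin{equation}\label{start}
y^\pm=\xi\pm\frac{a(0)}{\la(0)}+O(\delta),\qquad
U^\pm(0,y^\pm)=\e^{-\la(0)\xi+O(\delta)}\,\frac{G_{H^\pm}(0,y^\pm)}{G(0,1)}.
\end{equation}

\medskip\noindent\textbf{Step 2: lower bound.}
Let $H=H^-$ and $y=y^-\ge1$. We keep only the particles with $R\ge\tilde b$ on $[0,t]$. They satisfy $B(t)\le H(t)<0$, so $\phi_\beta(B(t))=\e^{\beta B(t)}$. By Bonferroni's inequality, $u(x)$ is at least the expected sum of these weights, minus the expected sum of their products over pairs.

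The first expectation equals $U^-(0,y)\,\Q^H_{0,y}(R_\th\ge-\th\text{ for all }\th)$. By Lemma \ref{FKG}, removing the barrier $b$ decreases this probability. Without the barrier, $R$ is a Brownian motion with drift $H'(\th)-\nu((\th,t])\ge-1/2$. So the probability is at least $1-\e^{-y}$.

By the many-to-two formula, the second expectation is at most
\[
C\,U^-(0,y)\int_0^t\Q^H_{0,y}\big[U^-(s,R_{V(s)});\ R_{V(s)}\ge\tilde b(V(s))\big]\,\d s .
\]
By \eqref{Uminus} and Proposition \ref{rep}, the integral is $O(z^{-4})$. Therefore
\begin{equation}\label{lower}
u(x)\ge\big(1-\e^{-y^-}-Cz^{-4}\big)\,U^-(0,y^-).
\end{equation}

\medskip\noindent\textbf{Step 3: upper bound.}
Let $H=H^+$, $y=y^+\ge1$ and $\tau=\inf\{\th:R_\th\le b(\th)\}$. A line of descent reaches variance $\tau$ at time $S(\tau)$. Stopping the particles there, the many-to-one formula gives
\[
u(x)\le U^+(0,y)+\E[\e^{S(\tau)};\tau\le t].
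\]
The continuity properties of $b$ imply $R_\tau=b(\tau)$, that is, $S(\tau)-\hat S(\tau)+\la(\tau)R_\tau=0$. Under $\P^H$, given $R_n=w$, the probability of reaching $0$ within unit time is at most $C\e^{-w_+}$. So \eqref{girs} and Lemma \ref{harn}(iv) give, for integers $0\le n<t$,
\[
\E\big[\e^{S(\tau)};\ n<\tau\le(n+1)\wedge t\big]\le CD(n)\,\e^{-\la(0)y-\int_0^n\la\,\d H}\int_0^\infty k(n,w)\e^{-w}\d w .
\]
(In the concave setting $k(n,\cdot)$ vanishes on $(-\infty,0)$, and (iv) is not needed. For $n=0$, read $k(0,\cdot)$ as $\delta_y$.)

Let $q$ be as in Proposition \ref{rep}, with starting point $y+1$. Translate the path on $[0,n]$ upwards by one, and use the Markov property and Lemma \ref{harn}(i). Since $\|\nu\|\le2/3$,
\[
G_H(0,y+1)\,q(n)\ge c\,G_H(n,1)\int_0^\infty k(n,w)\e^{-w}\d w .
\]
By \eqref{U} and \eqref{Uplus}, the $n$-th term is thus at most $CD(n)^{-3}q(n)U^+(0,y+1)$. Proposition \ref{rep} now gives
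\begin{equation}\label{upper}
u(x)\le U^+(0,y^+)+Cz^{-4}\,U^+(0,y^++1).
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
We first relate $h$ to $\mm$. Since $\mathcal G_t(\th)/G(\th,1)=\Q_{\th,1}[\e^{-(1-\kappa)R_t}]$, Jensen's inequality and Proposition \ref{mean} give $0\le\Lambda-\ln\mathcal G_t\le Cz$. By Lemma \ref{ratio}, this difference tends to $2\ln z$ at $\th=0$. As $\|\d\la\|\to0$, we obtain for fixed $z$
\begin{equation}\label{hm}
v+h=\mm(t)+\tfrac1{\sqrt2}\ln\big(z^2\sqrt{2/\pi}\big)+o(1).
\end{equation}

Suppose that $A_t$ is concave, or that $\eps_t\ln t\le1$. Then $\delta\le2$. Take $\xi=z$, so that $y^\pm=z+O(\ln z)$. Insert \eqref{key} and Lemma \ref{ratio} into \eqref{start}. Then \eqref{lower} and \eqref{upper} give, for large $t$,
\[
u(-v-h-z)=z\e^{-\sqrt2z+O(\delta)}.
\]
By Lemma \ref{gibbs} and \eqref{hm}, this means that
\[
\omega\big(m_t-\mm(t)+c_z\big)=z\e^{-\sqrt2z+O(\delta)},
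\]
where $c_z$ does not depend on the family $(A_t)$. For standard BBM we have $m_t-\mm(t)\to0$, and so $\omega(c_z)=z\e^{-\sqrt2z+O(z^{-1}\ln z)}$. Since $\omega(-y)\sim cy\e^{-\sqrt2y}$, comparing the two identities gives
\[
|m_t-\mm(t)|\le C\delta+o_z(1)\qquad\text{for large }t,
\]
where $o_z(1)\to0$ as $z\uparrow\infty$. As $z$ is arbitrary, this proves (a) and (c), and hence (b). It also proves the general bound along those $t$ with $\eps_t\ln t\le1$.

Finally let $\eps_t\ln t\ge1$, and fix $z$. Then $\delta\ge1$ and $a(0)=O(\delta)$. By \eqref{key} and Lemma \ref{harn}(ii), $G_{H^+}(0,y)\le\e^{C\delta+y/2}G(0,1)$ for $y\ge1$. If $\xi$ is a large multiple of $\delta$, then \eqref{start} and \eqref{upper} give $u(-v-h-\xi)\le1/4$. By Lemma \ref{gibbs}, $m_t\le v+h+C\delta$.

Next choose $\xi=O(\delta)$ with $y^-=z$. Then \eqref{start} and \eqref{lower} give $u(-v-h-\xi)\ge\e^{-C\delta}$. The tail bound in Lemma \ref{gibbs} yields $m_t\ge v+h-C\delta$. In view of \eqref{hm}, $|m_t-\mm(t)|\le C\eps_t\ln t$. \qed

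\appendix
\section{Proof of Corollary \ref{cor}}

In each case Theorem \ref{thm2} applies with error $o(1)$, and it remains to evaluate $\mm(t)$. By Lemma \ref{ratio}, $\mathcal G_t(0)\sim\KK(1,1)$.

\begin{proof}[Proof of (i)]
Here $\hat S(\th)=\th$, $\la\equiv\sqrt2$ and $\KK(1,1)=\Pi_t/\sqrt{2\pi t}$.
\end{proof}

\begin{proof}[Proof of (ii)]
We have $\eps_t=O(t^{-1/2})$, and $|\ln\mathcal G_t|\le C\ln t$ by Lemma \ref{harn}(v). Let $\hat f$ be the concave hull of $f$, whose derivative is Lipschitz. Then
\[
\mm(t)=\sqrt2t-\tfrac1{4\sqrt2}\int_0^1\hat f'^2+\tfrac1{\sqrt2}\ln\big(\sqrt{\pi/2}\,\KK(1,1)\big)+o(1).
\]
Since $b\,\d\la=0$, we have $b'=(\hat S'-S')/\la$. Uniformly in $x$, and with bounded Lipschitz constants,
\[
\sqrt t\,b'(tx)\to\frac{(f'-\hat f')(x)}{\sqrt2},\qquad\sqrt t\,\big(\la(tx)-\sqrt2\big)\to-\frac{\hat f'(x)}{\sqrt2}.
\]
Apply the Cameron--Martin formula to $R-b$. It shows that $\KK(1,1)/\KK^+(1,1)$ is the mean of $\exp\big(\int R\,\d(b'-\la)-\frac12\int b'^2+o(1)\big)$ for a bridge from $1$ to $1$ conditioned to stay positive. After rescaling, this bridge converges to $\mathfrak e$, and its maximum has uniformly Gaussian tails. So the ratio tends to
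\[
\E\exp\Big(\tfrac1{\sqrt2}\int_0^1f''\mathfrak e-\tfrac14\int_0^1(f'-\hat f')^2\Big).
\]
Finally, $\hat f''=0$ wherever $\hat f\ne f$, and so $\int(f'-\hat f')^2+\int\hat f'^2=\int f'^2$.
\end{proof}

\begin{proof}[Proof of (iii)]
We use a spectral argument in the spirit of \cite[Appendix A]{MZ}. Here $b\equiv0$. At $\th=tA_t(x)$,
\[
\la=\frac{\sqrt2}{\sigma_t(x)},\qquad\mu\equiv\la'=\frac{\sqrt2|\sigma_t'(x)|}{t\sigma_t(x)^4}\sim\frac{\eta_t|f''(x)|}{\sqrt2\,t}.
\]
Let $L=(t/\eta_t)^{1/3}$ and $N=t/L^2\to\infty$. Divide space by $L$ and time by $L^2$. The weight in \eqref{defG} becomes the Feynman--Kac weight of the Dirichlet operator $\mathcal H_\tau=-\frac12\partial_y^2+\tilde\mu(\tau)y$ on $L^2(0,\infty)$. The coefficient $\tilde\mu=L^3\mu$ is bounded above and below, and $|\tilde\mu'|\le C/N$. The lowest eigenvalue is $e_\tau=2^{-1/3}\alpha_1\tilde\mu^{2/3}$, and the spectral gap is at least $c$. The normalised ground state $\psi_\tau$ is a rescaled Airy function, with $\psi_\tau'(0)^2=2\tilde\mu$ and $\|\partial_\tau\psi_\tau\|\le C/N$.

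Let $\partial_\tau w=-(\mathcal H_\tau-e_\tau)w$ with initial norm one, so that $\|w\|\le1$. Put $A=\langle w,\psi_\tau\rangle$ and $\varrho=\|w-A\psi_\tau\|$. Then $|A'|\le C\varrho/N$ and $\varrho'\le-c\varrho+C/N$. So the propagator of this equation from $\tau$ to $\tau'$ differs from $\langle\cdot,\psi_\tau\rangle\psi_{\tau'}$ by $O(\e^{-c(\tau'-\tau)}+1/N)$ in operator norm.

Over a unit of time, the kernel started at $y$ has $L^2$-norm $O(y)$. Freezing $\tilde\mu$ changes it by $O(y(1+y)/N)$. The frozen kernel has inner product $\e^{-e_\tau}\psi_\tau(y)$ with the ground state. We use this on the first unit of time with $y=1/L$. On the last unit we use it with $y=R_t/L$, integrated against $\e^{-R_t}$. Returning to the original units, with $E=2^{-1/3}\alpha_1\mu^{2/3}$, we obtain
\[
\ln\mathcal G_t(\th)=-\int_\th^tE+\ln\big(2\sqrt{\mu(\th)\mu(t)}\big)+o(1),
\]
uniformly for $t-\th\ge L^2\min(\ln L,N/2)$. The remaining $\th$ have $\d\la$-mass $O(L^{-1}\ln L)$. There both sides are $O(\ln^2L)$, by Lemma \ref{harn}(v), so they contribute $o(1)$ to \eqref{defm}. Integration by parts now gives
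\[
\mm(t)=\int_0^t\la-\int_0^t\frac E\la+\frac{\ln(\eta_t/t)}{\la(t)}+\frac1{\sqrt2}\ln\sqrt{\pi f''(0)f''(1)}+o(1).
\]
The substitution $\th=tA_t(x)$ yields the stated formula.
\end{proof}

\end{document}
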